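\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}{Conjecture}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{Bollob\'as--Erd\H{o}s--Tuza conjecture fails for $3$-colorable graphs,\\ and vertex Folkman numbers are linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bollob\'as, Erd\H{o}s and Tuza conjectured that if an $n$-vertex graph has linear independence number, then some $o(n)$ vertices meet all its maximum independent sets. The conjecture was recently disproved, which leaves the question of which graph classes satisfy it. We show that it fails for graphs homomorphic to any fixed odd cycle. Hence it fails for $3$-colorable graphs, answering a question of Alon, and for induced $H$-free graphs whenever $H$ is not bipartite. We also show that as many as $(1-\eps)n$ vertices may be needed. As a consequence, for each fixed $r$ the vertex Folkman number $F(r,k,k+1)$ is linear in $k$.
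\end{abstract}

\section{Introduction}
Write $\alpha(G)$ for the largest size of an independent set in a graph $G$, and call an independent set of this size \emph{maximum}. A \emph{hitting set} is a set of vertices meeting every maximum independent set, and $h(G)$ is the least size of a hitting set. We write $|G|$ for the number of vertices. The following conjecture of Bollob\'as, Erd\H{o}s and Tuza dates from the early 1990s.

\begin{conj}[\cite{CG,Erdos}]\label{conj:BET}
Graphs with $n$ vertices and $\alpha(G)=\Omega(n)$ satisfy $h(G)=o(n)$.
\end{conj}

A lemma of Hajnal~\cite{Hajnal} gives $h(G)=1$ when $\alpha(G)>n/2$, and Alon~\cite{Alon} proved the conjecture for regular graphs with $\alpha(G)\ge(1/4+\eps)n$. Cheng, Huang, Rong and Xu~\cite{CHRX} verified it for even-hole-free graphs, disk graphs and circle graphs. Cheng and Xu~\cite{CX} proved it for graphs with no induced $K_{s,t}$, and asked what happens when another induced subgraph $H$ is excluded. Alon~\cite{AlonProblem} singled out the case of $3$-colorable graphs, where the hypothesis is automatic. Bai, Chang and Yan~\cite{BCY} obtained a logarithmic bound for such graphs when they are nearly regular.

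Very recently, Xu~\cite{Xu} disproved Conjecture~\ref{conj:BET} by constructing large graphs with $\min\{\alpha(G),h(G)\}\ge c|G|$ for a small constant $c>0$. He credits the underlying counterexample, which concerns maximal independent sets, to Gao and Shangguan and to AI tools. His theorem makes no claim about chromatic number or excluded subgraphs. Our first result shows that counterexamples can be almost bipartite.

\begin{theorem}\label{thm:odd}
For every $g\ge1$ there is $\delta>0$ such that there are arbitrarily large graphs $G$ which admit a homomorphism to $C_{2g+1}$ and satisfy $h(G)\ge\delta|G|$.
\end{theorem}

These graphs are $3$-colorable, have $\alpha(G)\ge\frac{g}{2g+1}|G|$, and contain no odd cycle shorter than $2g+1$. Bipartite graphs have $h(G)\le2$ (see~\cite{CHRX}). We therefore obtain an answer to Alon's question, and to that of Cheng and Xu for all non-bipartite $H$.

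\begin{cor}
Conjecture~\ref{conj:BET} holds for the graphs homomorphic to a fixed graph $F$ if and only if $F$ is bipartite. If $H$ is not bipartite, then it fails for induced $H$-free graphs, and even for graphs with no subgraph isomorphic to $H$.
\end{cor}

Our second result shows that a hitting set may have to contain almost all vertices.

\begin{theorem}\label{thm:dense}
There is an absolute constant $C$ such that for every $0<\eps\le1$ and every $k\ge1$ there is a graph $G$ with $\alpha(G)=k$ and $|G|\le C\eps^{-9}k$ in which every set of at least $\eps|G|$ vertices contains an independent set of size $k$. In particular, $h(G)>(1-\eps)|G|$.
\end{theorem}

The \emph{vertex Folkman number} $F(r,k,k+1)$ is the least order of a $K_{k+1}$-free graph in which every $r$-coloring of the vertices yields a monochromatic $K_k$. Folkman~\cite{Folkman} proved that it is finite, and its growth in $k$ was studied by \L uczak, Ruci\'nski and Urba\'nski~\cite{LRU}. For fixed $r$, Dudek and R\"odl~\cite{DR1} proved the bound $O(k^2\log^4k)$, and H\`an, R\"odl and Szab\'o~\cite{HRS} improved the logarithmic factor. These works left open whether $F(r,k,k+1)/k$ is bounded. Taking complements in Theorem~\ref{thm:dense} with $\eps=1/r$ determines the order of growth; the lower bound below is trivial.

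\begin{cor}
For all $r,k\ge2$ we have $r(k-1)<F(r,k,k+1)\le Cr^9k$.
\end{cor}

We use two lemmas of Xu's preprint~\cite{Xu} without proof, namely Lemmas~\ref{lem:agree} and~\ref{lem:guard} below. We also follow its plan of treating random deletions first and arbitrary deletions afterwards, and its way of charging discarded parts of the graph to guards. The main difference is in how constraints are encoded. In~\cite{Xu} they are carried by cliques. Here they are carried by copies of a fixed graph with independence ratio close to $1/2$, and almost all of these copies must be in use at once. Such a copy loses very little by violating a constraint, so the construction has to make every violation gain even less.

\section{Proof of Theorem~\ref{thm:odd}}

\subsection{Tight graphs}
For an independent set $X$ of $G$, let $R_G(X)=V(G)\setminus N_G[X]$. Call $G$ \emph{$\theta$-tight} if
\[
|X|+\theta|R_G(X)|\le\alpha(G)\qquad\text{for every independent set }X.
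\]
Taking $X=\emptyset$ shows that $\alpha(G)\ge\theta|G|$. Both main theorems rest on the next statement.

\begin{theorem}\label{thm:tight}
There is an absolute constant $h_*$ with the following property. Let $\Gamma$ be a vertex-transitive graph with $h(\Gamma)\ge h_*$, let $\kappa\ge|\Gamma|$ be an integer, and let $0<\theta<\alpha(\Gamma)/|\Gamma|$. Then there is $\delta>0$ such that, for every sufficiently large integer $M$, some $\theta$-tight graph $G$ has $\alpha(G)=\kappa^2\alpha(\Gamma)M$ and $h(G)>\delta M$.
\end{theorem}

In the product $G\times F$, the vertices $(v,u)$ and $(v',u')$ are adjacent when $vv'\in E(G)$ and $uu'\in E(F)$. The projection to $F$ is a homomorphism. The following argument is adapted from Zhang's work on vertex-transitive graphs~\cite{Zhang}.

\begin{lemma}\label{lem:product}
Suppose that $G$ is $\theta$-tight and that $|A|\le\theta|N_F[A]|$ for every independent set $A$ of $F$. Then $\alpha(G\times F)=\alpha(G)|F|$ and $h(G\times F)\ge h(G)$.
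\end{lemma}

\begin{proof}
Let $X$ be independent in $G\times F$. For $v\in V(G)$, let $A_v$ be the set of isolated vertices in the subgraph of $F$ induced by $\{u:(v,u)\in X\}$. For $u\in V(F)$, let $Y_u=\{v:(v,u)\in X,\ u\notin A_v\}$. Each $v'\in Y_u$ has $(v',u')\in X$ for some neighbor $u'$ of $u$, so $v'$ is adjacent to no $v$ with $(v,u)\in X$. Thus $Y_u$ is independent, and $v\in R_G(Y_u)$ whenever $u\in A_v$. If instead $u$ has a neighbor in $A_v$, then $(v,u)\notin X$ and $v$ has no neighbor in $Y_u$, so again $v\in R_G(Y_u)$. Hence
\[
|X|=\sum_u|Y_u|+\sum_v|A_v|\le\sum_u|Y_u|+\theta\sum_v|N_F[A_v]|\le\sum_u\big(|Y_u|+\theta|R_G(Y_u)|\big)\le\alpha(G)|F|.
\]
Any set of fewer than $h(G)$ vertices of $G\times F$ is avoided by $I\times V(F)$ for some maximum independent set $I$ of $G$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $d$ be even and $4t^2\le d$. Alon~\cite[Theorem~1.3]{Alon} showed that the Cayley graph $\Gamma$ on $\Z_2^d$ in which two vectors are adjacent when their Hamming distance exceeds $d-2t$ has
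\[
\alpha(\Gamma)=\sum_{i\le d/2-t}\binom di\qquad\text{and}\qquad h(\Gamma)=\Theta(t^2).
\]
Choose $t$ and then $d$ large, so that $h(\Gamma)\ge h_*$ and $\alpha(\Gamma)/|\Gamma|>\theta:=g/(2g+1)$. Theorem~\ref{thm:tight} gives arbitrarily large $\theta$-tight graphs $G$ with $h(G)=\Omega(|G|)$. A nonempty independent set $A$ of $C_{2g+1}$ has $|A|\le g$ and $|N[A]|\ge2|A|+1$. By Lemma~\ref{lem:product}, the graphs $G\times C_{2g+1}$ are as required.
\end{proof}

\subsection{Systems of cells}
Fix $\kappa\ge5$, and call the elements of $\Z_\kappa$ \emph{colors}. A \emph{system} is a finite set of \emph{cells}, each with a nonempty set of \emph{labels}, together with rules of two kinds:
\begin{itemize}
\item two labeled cells may \emph{conflict};
\item a labeled cell may \emph{block} a color of another cell.
\end{itemize}
Every rule involves two distinct cells. A \emph{configuration} $F$ is a set of cells, each given a label, with no conflict among them. A cell is \emph{closed} if each of its $\kappa$ colors is blocked by some member of $F$, and \emph{open} otherwise. Given $L\ge1$, the \emph{weight} of a cell is
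\[
0\ \text{ if it is closed},\qquad 1\ \text{ if it is open and in }F,\qquad 1-\tfrac1L\ \text{ if it is open and not in }F.
\]
The system is \emph{$(L,m)$-sound} if the total weight is at most $m$ for every configuration. In that case an \emph{$r$-solution} is a configuration of exactly $m$ cells, each of which has at most $r$ blocked colors. Under disjoint unions of systems the values $m$ add, and $r$-solutions combine.

\begin{prop}\label{prop:system}
There is an absolute constant $P$ such that for all integers $\kappa\ge5$ and $L\ge1$ there is $\delta>0$ with the following property. For every sufficiently large $M$ there is an $(L,\kappa^2M)$-sound system, with at most $P^3$ labels per cell, in which every set of at most $\delta M$ cells is avoided by a $44$-solution.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Put $h_*=45P^3$ and $\rho=\alpha(\Gamma)/|\Gamma|$. Averaging a maximum independent set over the automorphisms of $\Gamma$ shows that every vertex set $R$ contains an independent set of size at least $\rho|R|$. So every independent set $Y$ of $\Gamma$ has $\rho|R_\Gamma(Y)|\le\alpha(\Gamma)-|Y|$, and therefore
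\begin{equation}\label{eq:gadget}
|Y|+\theta|R_\Gamma(Y)|\le\alpha(\Gamma)-(1-\theta/\rho)(\alpha(\Gamma)-|Y|).
\end{equation}
Choose an integer $L\ge\alpha(\Gamma)/(1-\theta/\rho)$. The right side of~\eqref{eq:gadget} is then at most $(1-1/L)\alpha(\Gamma)$ unless $Y$ is maximum.

Take the system of Proposition~\ref{prop:system}. Give the vertices of $\Gamma$ distinct colors, and replace each cell $\sigma$ by a copy $\Gamma_\sigma$ of $\Gamma$. Partition a minimum hitting set of $\Gamma_\sigma$ into sets $A_{\sigma,a}$ of size at least $45$, one for each label $a$ of $\sigma$. If $(\sigma,a)$ conflicts with $(\tau,a')$, join $A_{\sigma,a}$ completely to $A_{\tau,a'}$. If $(\sigma,a)$ blocks color $\ell$ of $\tau$, join $A_{\sigma,a}$ to the vertex of color $\ell$ in $\Gamma_\tau$, if there is one. Call the resulting graph $G$.

Let $X$ be independent in $G$. Let $F$ consist of the cells $\sigma$ for which $X$ contains a maximum independent set of $\Gamma_\sigma$, and give each such $\sigma$ a label $a$ with $X\cap A_{\sigma,a}\ne\emptyset$. Then $F$ is a configuration. If $\tau$ is closed, every vertex of $\Gamma_\tau$ has a neighbor in $X$. Together with~\eqref{eq:gadget}, this shows that each cell contributes at most $\alpha(\Gamma)$ times its weight to $|X|+\theta|R_G(X)|$. Hence
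\[
|X|+\theta|R_G(X)|\le\kappa^2\alpha(\Gamma)M.
\]

Conversely, let $|T|\le\delta M$, and take a $44$-solution $F$ avoiding the cells whose copies of $\Gamma$ meet $T$. For $(\sigma,a)\in F$, the vertices of $\Gamma_\sigma$ with blocked colors, together with the sets $A_{\sigma,a'}$ for $a'\ne a$, number fewer than $h(\Gamma)$. Choose a maximum independent set of $\Gamma_\sigma$ avoiding them. The union of these sets is independent in $G$, avoids $T$, and has size $\kappa^2\alpha(\Gamma)M$.
\end{proof}

The rest of this section proves Proposition~\ref{prop:system}.

\subsection{Agreement and guards}
The first tool is derived in~\cite{Xu} from Dinur's assignment tester~\cite{Dinur}. We state the special case that we need. It defines the constant $P$.

\begin{lemma}[{\cite[Lemma~2.3]{Xu}}]\label{lem:agree}
There is an absolute constant $P$ such that the following holds for large $r$. Let $\mathcal A\subseteq\{0,1\}^r$ be a nonempty family of \emph{choices}, each prescribing a \emph{report} in $\{0,1\}^2$ at each of finitely many positions. Suppose that membership in $\mathcal A$ and each report can be computed by circuits of size at most $2r$, and let $b\ge r^5$. Then there is a graph whose vertices carry reports and are partitioned into cliques of size at most $P$, called \emph{slots}, with $b$ slots at each position, such that:
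\begin{enumerate}
\item For each choice, some independent set has one vertex in every slot and carries the prescribed reports.
\item In any independent set, the vertices at one position all carry the same report. Moreover, a single choice prescribes this report at every position where the set has at least $b/2$ vertices.
\end{enumerate}
\end{lemma}

To \emph{attach} this graph to a system, we assign the slots to distinct cells. Each such cell gets a new label coordinate ranging over its slot, and two labeled cells conflict if their new coordinates are adjacent. The old rules ignore the new coordinate. Given a configuration $F$, a position is \emph{strong} if $F$ contains at least half of the cells assigned to its slots, and \emph{weak} otherwise. Thus a single choice agrees with the reports of $F$ at all strong positions.

A \emph{guard scheme} on a set of $n$ positions designates some positions as \emph{guards}. Each guard has a \emph{type} and a \emph{list} of other positions. A \emph{plan} consists of a set $S$ of \emph{discarded} positions and, for every $x\in S$ and every type, a guard of that type which lies outside $S$ and lists $x$. These \emph{chosen} guards must all be distinct. A type is \emph{forbidden} at $y\notin S$ if a chosen guard of that type lists $y$.

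\begin{lemma}[{\cite[Lemma~2.4]{Xu}}]\label{lem:guard}
Let $q$ be a sufficiently large integer, $\lambda=q^{-1000}$ and $n\ge q^{2000}$. Given at most $n$ partitions of $[n]$ into parts of size at most $q$, there is a guard scheme with $q^5$ types and at most $2n/q^5$ guards such that the following holds for each partition. Every union $S_0$ of parts with $|S_0|\le\lambda n/4$ is contained in the discarded set $S$ of a plan, where $S$ is a union of parts, $|S|\le\lambda n$, and fewer than $q^2$ types are forbidden at each position outside $S$.
\end{lemma}

We also need a scheme that discards fewer positions but forbids only a bounded number of colors.

\begin{lemma}\label{lem:sparse}
Fix $\kappa$ and $J$, and let $n$ be large. There is a guard scheme on $[n]$ with type set $\Z_\kappa\times[J]$ and at most $n/2$ guards such that the following holds. Every $S_0$ with $|S_0|\le n^{0.45}$ is contained in the discarded set $S$ of a plan, where $|S|\le2n^{0.45}$ and the types forbidden at any position outside $S$ have at most $41$ different first coordinates.
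\end{lemma}

\begin{proof}
Let $N=\lfloor\sqrt n\rfloor$, and choose independent uniformly random maps $\varphi_\ell:[n]\to[N]$ for $\ell\in\Z_\kappa$. For $U\subseteq[n]$, put $e(U)=\sum_\ell(|U|-|\varphi_\ell(U)|)$. Suppose that $1\le|U|\le2n^{0.45}$, and expose the $\kappa|U|$ values one at a time. Each repeats an earlier value of the same map with conditional probability at most $3n^{-0.05}$. So the probability that $e(U)\ge21|U|$ for some such $U$ is at most
\[
\sum_{u\ge1}n^u2^{\kappa u}(3n^{-0.05})^{21u}<1.
\]
Fix maps for which there is no such $U$. For each type $(\ell,i)$ and each $w\in[N]$, designate $\lceil4n^{0.45}\rceil$ guards of that type, each listing all of $\varphi_\ell^{-1}(w)$ except itself. This uses $O(n^{0.95})$ positions.

Start with $S=S_0$. While some $y\notin S$ has $\varphi_\ell(y)\in\varphi_\ell(S)$ for at least $42$ colors $\ell$, add $y$ to $S$. Each step increases $e(S)$ by at least $42$. If $S_0\ne\emptyset$, then $|S_0|$ steps would give $e(S)\ge21|S|$, which is impossible. So the process stops with $|S|\le2|S_0|$. For each $x\in S$ and each type $(\ell,i)$, greedily choose an unused guard outside $S$ among those designated for $(\ell,i)$ and $\varphi_\ell(x)$. The type $(\ell,i)$ is forbidden at $y\notin S$ only if $\varphi_\ell(y)\in\varphi_\ell(S)$, and this holds for at most $41$ colors.
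\end{proof}

A few extra guards let us prescribe the exact size of $S$.

\begin{lemma}\label{lem:pad}
\textup{(a)} In Lemma~\ref{lem:guard}, suppose that all parts have size $d$, and that some set $W$ with $q^7\lambda n\le|W|\le q^8\lambda n$ is a union of parts in every partition. Then there is a scheme with at most $3n/q^5$ guards for which the condition $|S|\le\lambda n$ can be replaced by $|S|=sd$, for any prescribed integer $s\in[\lambda n/d,2\lambda n/d]$.

\textup{(b)} In Lemma~\ref{lem:sparse}, after adding guards, the condition $|S|\le2n^{0.45}$ can be replaced by $|S|=s$, for any prescribed integer $s\in[2n^{0.45},3n^{0.45}]$.
\end{lemma}

\begin{proof}
In (b), use the partition into singletons and any $W$ of size $\lceil\sqrt n\rceil$. Let $J'$ be the number of types. Among the non-guards outside $W$, designate for each $x\in W$ one \emph{private} guard of each type, with list $\{x\}$. There is room for these $J'|W|$ guards, and in (a) there are at most $n/q^5$ of them.

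Take a plan of the original scheme, with discarded set $S$. At most $(J'+2)|S|$ parts inside $W$ meet $S$, contain a chosen guard, or have a private guard in $S$. Any of the other parts inside $W$ can be added to $S$ by choosing their private guards, and this forbids nothing new outside the discarded set. There remain at least $q^6\lambda n-(q^5+2)\lambda n\ge2\lambda n$ such parts in (a), and at least $\sqrt n/2$ in (b).
\end{proof}

We will apply Lemma~\ref{lem:agree} to the plans of a scheme with $n$ positions and at most $n$ types that discard a prescribed number of positions. Sometimes a choice will also name one of at most $n$ partitions, and $S$ must then be a union of its parts. Such a choice is described by $O(n^3)$ bits, recording the partition, $S$, and the triples (position, type, guard). Its validity is checked by direct comparisons and sums. For large $n$ we can therefore take $r=n^{10}$, ignoring the spare bits, so that $n^{50}$ slots per position suffice.

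\subsection{Random deletions}
Call a cell \emph{fresh} if it has at most $P$ labels. We first describe how to assemble many copies of a system.

Let $n$ be large, and let $\cH$ be an $(L,m)$-sound system with $b\ge2n^{50}$ cells. Suppose that at least $9b/10$ cells are fresh and that $m\ge(1-\frac1{5L})b$. Take a guard scheme on $[n]$ with at most $n$ types, in which some plan discards exactly $s$ positions. Suppose that each type $\gamma$ has a \emph{zone} $C_\gamma\times\Lambda_\gamma$, where $C_\gamma$ is a set of at most $b/(4L)$ cells of $\cH$ and $\Lambda_\gamma\subseteq\Z_\kappa$, and that the zones cover all pairs (cell, color).

Put a copy of $\cH$ at each position. Apply Lemma~\ref{lem:agree} to the plans discarding exactly $s$ positions, with each guard reporting whether it is chosen. Attach the slots of each guard to the fresh cells at that guard. Finally, let each cell that reports ``chosen'' at a guard of type $\gamma$ block the zone of $\gamma$ at every position on the guard's list. We call the result an \emph{assembly}.

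\begin{lemma}\label{lem:assembly}
The assembly is $(L,(n-s)m)$-sound. Given a plan discarding $s$ positions and a solution of $\cH$ at each other position, these solutions extend to a configuration of $(n-s)m$ cells. At a position $y$ that is not discarded, the new rules then block only pairs in the zones of types forbidden at $y$.
\end{lemma}

\begin{proof}
The last two assertions follow from the first property in Lemma~\ref{lem:agree}. For soundness, fix a configuration $F$ and a plan that agrees with all strong guards. Let $S$ be its discarded set.

At each position, $F$ restricts to a configuration of $\cH$, and the new rules can only close more cells. So every position has weight at most $m$. At a weak guard at least $9b/20$ cells are not in $F$, so its weight is at most
\[
b-\frac{9b}{20L}\le m-\frac b{4L}.
\]
Now consider an open cell at $x\in S$. It lies in $C_\gamma$ for some type $\gamma$ whose zone is not entirely blocked at $x$. The guard chosen for $(x,\gamma)$ must then be weak. Hence the positions in $S$ have total weight at most $b/(4L)$ times the number of weak chosen guards. These guards are distinct and lie outside $S$, so the total weight is at most $(n-s)m$.
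\end{proof}

To reach every value of $m$, we use the following fact. For positive integers $u$ and $v$, there are integers $v_1,v_2$ with
\begin{equation}\label{eq:split}
v=uv_1+(u+1)v_2\qquad\text{and}\qquad\Big|v_i-\frac v{2u+1}\Big|\le u+1\quad(i=1,2).
\end{equation}
Indeed, choose $v_2\equiv v\pmod u$ within distance $u$ of $v/(2u+1)$.

\begin{prop}\label{prop:random}
For all $\kappa\ge5$ and $L\ge1$ there is $p>0$ such that the following holds for every sufficiently large $m$. There is an $(L,m)$-sound system with $b$ cells and at most $P^2$ labels per cell, where $m\ge(1-\frac1{5L})b$. If each cell is deleted independently with probability $p$, then with probability at least $1-e^{-z}$ some $41$-solution avoids the deleted cells, where $z\ge m\exp(-O((\log\log m)^2))$.
\end{prop}

\begin{proof}
Choose an integer $q_0$ large in terms of $\kappa$ and $L$, and then $m_0$ large in terms of $q_0$. Given $m\ge m_0$, choose a real $\mu_1\in[m_0,m_0^2)$ such that the sequence $\mu_{k+1}=\mu_k^{1.01}$ contains $m$. For $k\ge1$, put
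\[
q_k=2^kq_0,\qquad\lambda_k=q_k^{-1000},\qquad p_k=q_0^{-3}-\sum_{1\le i<k}q_i^{-3}.
\]
Also put $z_1=q_0^{2.2}$ and $z_{k+1}=\lambda_k\mu_k^{0.01}z_k/100$. For all $k$ we have
\[
p_k\ge q_0^{-3}/2,\qquad\mu_k^{0.01}\ge5q_k^{2000},\qquad z_k\ge q_k^{2.1}.
\]

\begin{claim}\label{claim:induction}
For every $k\ge1$ and every integer $v\in[\mu_k/2,2\mu_k]$ there is an $(L,v)$-sound system, with at most $P^2$ labels per cell, whose cells are partitioned into \emph{groups} so that:
\begin{enumerate}
\item The ratio of $v$ to the number of cells is at least $1-q_0^{-1}-\sum_{1\le i<k}2\lambda_i$, and the proportion of cells that are not fresh is at most $\sum_{1\le i<k}3q_i^{-5}$.
\item Each group has at most $m_0^2$ cells and at most a proportion $q_0^{-5}$ of all cells.
\item If groups are deleted independently with probability $p_k$, then the probability that no $41$-solution avoids them is at most $e^{-z_k}$.
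\end{enumerate}
\end{claim}

\begin{poc}
In each step we choose $n$ and $s_0$, put $u=n-s_0-1$, and write $v$ as in~\eqref{eq:split}. We then take the disjoint union of two assemblies on $n$ positions. The first uses an $(L,v_1)$-sound system and $s=s_0+1$. The second uses an $(L,v_2)$-sound system and $s=s_0$. By Lemma~\ref{lem:assembly}, the union is $(L,v)$-sound.

\emph{The case $k=1$.} Let $n=q_0^5$ and $s_0=\lceil2n^{0.45}\rceil$. For $\cH$ take $v_i$ cells with one label each and no rules; here $v_i\ge2n^{50}$ since $m_0$ is large. Use the scheme of Lemma~\ref{lem:pad}(b) with $J=5L$. Split the cells of $\cH$ as evenly as possible into sets $C_1,\dots,C_J$, and let the type $(\ell,j)$ have zone $C_j\times\{\ell\}$. The cells at each position form a group.

All cells of the assemblies are fresh, and properties 1 and 2 hold. If at most $n^{0.45}=q_0^{2.25}$ groups are deleted in each assembly, we can discard them, and Lemma~\ref{lem:assembly} gives a $41$-solution. Since $np_1=q_0^2$, the probability of failure is at most
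\[
2(eq_0^{-0.25})^{q_0^{2.25}}\le e^{-z_1}.
\]

\emph{From $k$ to $k+1$.} Write $q=q_k$ and $\lambda=\lambda_k$, and let $v\in[\mu_{k+1}/2,2\mu_{k+1}]$. Put $n=\lfloor v/(2\mu_k)\rfloor$ and $s_0=\lceil\lambda n\rceil$. Then $\mu_k^{0.01}/5\le n\le\mu_k^{0.01}$, and $v_1,v_2\in[\mu_k/2,2\mu_k]$. Let $\cH$ be the system for $v_i$ given by induction, and let $b$ be its number of cells. By property 1 and the bound on $n$, it meets the requirements for an assembly. Use the scheme of Lemma~\ref{lem:pad}(a) for the partition into singletons. The zones will be $C_\gamma\times\Z_\kappa$, where the sets $C_\gamma$ are obtained by assigning each group of $\cH$ to one of the $q^5$ types.

Call a set of deleted groups of $\cH$ \emph{bad} if there are $q^2$ types such that no $41$-solution avoids both the deleted groups and the sets $C_\gamma$ of these types. Assign the groups to types independently and uniformly, and delete groups independently with probability $p_{k+1}$. For any fixed $q^2$ types, each group is lost independently with probability at most $p_{k+1}+q^{-3}=p_k$. So the deleted set is bad with probability at most $q^{5q^2}e^{-z_k}$.

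By property 2, $\mathbb E\sum_\gamma|C_\gamma|^2\le2q_0^{-5}b^2$. Hence all $C_\gamma$ have size at most $b/(4L)$ with probability at least $1/2$. We can therefore fix an assignment with this size bound for which the deleted set is bad with probability at most
\[
2q^{5q^2}e^{-z_k}\le e^{-z_k/2}.
\]

Form the two assemblies, keeping the groups in all copies. Only fresh cells at guards receive new labels, at most $3n/q^5$ positions are guards, and $s\le2\lambda n$. This gives the bound on labels and properties 1 and 2.

Suppose that the deletions are bad at no more than $\lambda n/4$ positions of an assembly. Take a plan discarding these positions, with fewer than $q^2$ types forbidden at every position that is not discarded. At each such position, take a $41$-solution avoiding the deleted groups and the sets $C_\gamma$ of the forbidden types. By Lemma~\ref{lem:assembly}, these extend to a $41$-solution of the assembly. The positions are bad independently, so the probability of failure in either assembly is at most
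\[
2\big(4eq^{1000}e^{-z_k/2}\big)^{\lambda n/4}\le2e^{-\lambda nz_k/16}\le e^{-z_{k+1}}.\qedhere
\]
\end{poc}

Apply the claim with $v=\mu_k=m$, so that $k=O(\log\log m)$. Then
\[
\frac{z_k}{m}=\frac{z_1}{\mu_1}\prod_{1\le i<k}\frac{\lambda_i}{100}\ge\exp(-O(k^2)).
\]
Deleting cells independently with probability $p=q_0^{-3}/(2m_0^2)$ touches the groups independently, each with probability at most $p_k$. The proposition follows.
\end{proof}

\subsection{Arbitrary deletions}
We will lay many copies of the system of Proposition~\ref{prop:random} over the same cells, so that any given set of deletions looks random to most of them. The arrangement is a variant of the grid of Fischer et al.~\cite{FLNRRS}, which is also used in~\cite{GKK} and~\cite[Lemma~2.1]{Xu}.

\begin{lemma}\label{lem:grid}
For fixed $\kappa\ge5$ and large $t$, there is a set $\Omega$ with $t\le|\Omega|\le t^{O(\log\log t)}$ and, for each $i\in[t]$, a partition of $\Omega$ into \emph{$i$-lines} and a map $c_i:\Omega\to\Z_\kappa$ such that:
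\begin{enumerate}
\item $c_i$ maps each $i$-line bijectively onto $\Z_\kappa$;
\item $c_i(x)-c_i(y)\in\{0,\pm1\}$ whenever $x$ and $y$ lie on the same $j$-line and $j\ne i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=2\lceil\log_2t\rceil$ and $D=4^\kappa f$. Split $[D]$ into $f$ equal intervals. Form independent random sets $A_1,\dots,A_t$, each containing one uniform element from every interval. Two of them share at least $f/\kappa$ elements with probability at most $2^f4^{-f}\le t^{-2}$. So we may fix the sets with all pairwise intersections smaller than $f/\kappa$.

Let $\Omega=(\Z_{\kappa f})^D$. Let $s_i(x)\in\{0,\dots,\kappa f-1\}$ be the residue of $\sum_{a\in A_i}x_a$, and put $c_i(x)=\lfloor s_i(x)/f\rfloor$. Adding the indicator vector $\mathbf 1_{A_i}$ increases $c_i$ by one in $\Z_\kappa$. Hence the sets $\{x+\ell\mathbf 1_{A_i}:0\le\ell<\kappa\}$ with $c_i(x)=0$ partition $\Omega$ and satisfy property 1. Along a $j$-line, $s_i$ moves cyclically by at most $(\kappa-1)|A_i\cap A_j|<f$, which gives property 2.
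\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
Let $p$ be given by Proposition~\ref{prop:random} with $\kappa^2L$ in place of $L$. Choose an integer $q$ large in terms of $\kappa,L,p$, and put $\lambda=q^{-1000}$ and $\delta=\lambda/(8\kappa^2q^3)$. Let $M$ be large and $t=\lceil\exp((\log\log M)^3)\rceil$. Let $\Omega$ be the disjoint union of $q^{1000}$ copies of the structure in Lemma~\ref{lem:grid}.

The positions are the pairs $(x,\ell)\in\Omega\times\Z_\kappa$. Their number $n$ satisfies $t\le n=M^{o(1)}$. The $\kappa^2$ positions above an $i$-line form an \emph{$i$-cluster}. The position $(x,\ell)$ is \emph{$i$-awake} if $c_i(x)=\ell$. Thus each $i$-cluster has exactly one $i$-awake position for each color $\ell$. Apply Lemma~\ref{lem:pad}(a) to the $t$ partitions into clusters, taking for $W$ the positions above $q^7$ of the copies.

Put $s_0=\lceil\lambda n/\kappa^2\rceil$ and $u=n/\kappa^2-s_0-1$, and write $M=um_1+(u+1)m_2$ as in~\eqref{eq:split}. Let $(s,m)$ be either $(s_0+1,m_1)$ or $(s_0,m_2)$. Let $\cH$ be the $(\kappa^2L,m)$-sound system of Proposition~\ref{prop:random}, with $b$ cells and exponent $z$. Then
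\[
b=M^{1-o(1)},\qquad nb\ge M,\qquad z\to\infty,\qquad tz/b\to\infty.
\]
We will construct an $(L,(n-\kappa^2s)m)$-sound system, with at most $P^3$ labels per cell, in which any $\delta nb$ cells are avoided by a $44$-solution. The disjoint union of the two systems obtained in this way proves the proposition. By duplicating labels, we may assume that every cell of $\cH$ has label set $[P^2]$.

Put $b$ cells at each position, each with an \emph{inner label} in $[P^2]$. At each position, split the cells as evenly as possible into $q^5$ \emph{classes}, one for each type. A class has at most $2b/q^5\le b/(4L)$ cells.

A \emph{choice} is an index $i\in[t]$ together with a plan discarding exactly $s$ of the $i$-clusters. Each position reports whether it is $i$-awake and whether it is a chosen guard. Attach the graph of Lemma~\ref{lem:agree} to all the cells. A cell that reports ``chosen'' at a guard of type $\gamma$ blocks all colors of the cells of class $\gamma$ at the positions on the guard's list.

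For every $j\in[t]$ and every position, fix a bijection from the cells at that position to the cells of $\cH$. These bijections will be specified later. Each cell $\sigma$ of $\cH$ now has $\kappa^2$ \emph{copies} in each $j$-cluster. Write $\sigma^\ell$ for the copy at the $j$-awake position with second coordinate $\ell$. In each $j$-cluster add the following \emph{$j$-rules}.
\begin{itemize}
\item Let $\ell-\ell'\notin\{0,\pm1\}$, and suppose that $\sigma^\ell$ and $\tau^{\ell'}$ both report ``awake'' and have inner labels $a$ and $a'$. They conflict if $\sigma=\tau$ and $a\ne a'$, or if $(\sigma,a)$ conflicts with $(\tau,a')$ in $\cH$.
\item Suppose that $(\sigma,a)$ blocks color $\ell$ of $\tau$ in $\cH$. If $\sigma^\ell$ reports ``awake'' and has inner label $a$, then it blocks color $\ell$ of all $\kappa^2$ copies of $\tau$ in the cluster.
\end{itemize}

\begin{claim}
For any bijections, this system is $(L,(n-\kappa^2s)m)$-sound.
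\end{claim}

\begin{poc}
Fix a configuration $F$ and a choice that agrees with all strong positions. Let $i$ be its index and $S$ its discarded set. Consider an $i$-cluster outside $S$.

Suppose first that all its positions are strong. Let $F'$ be the set of cells $\sigma$ of $\cH$ such that $\sigma^\ell\in F$ for all $\ell$. All these copies report ``awake''. The graph on $\Z_\kappa$ defined by $\ell-\ell'\notin\{0,\pm1\}$ is connected, so for each $\sigma\in F'$ the copies $\sigma^\ell$ have the same inner label. With these labels $F'$ is a configuration of $\cH$, since a conflict between $\sigma$ and $\tau$ would give one between $\sigma^0$ and $\tau^2$.

If $\tau$ is closed under $F'$, then all its copies are closed under $F$. If $\tau\notin F'$, then some copy is not in $F$, so the copies of $\tau$ have total weight at most $\kappa^2(1-\frac1{\kappa^2L})$. As $\cH$ is $(\kappa^2L,m)$-sound, the cluster has weight at most $\kappa^2m$.

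Suppose next that the cluster has $\nu\ge1$ weak positions. Since $\kappa^2(b-m)\le b/(5L)$, its weight is at most
\[
\kappa^2b-\frac{\nu b}{2L}\le\kappa^2m-\frac{\nu b}{4L}.
\]

Finally, a cell of class $\gamma$ at a position in $S$ is closed unless the guard chosen for that position and type is weak. So $S$ has weight at most $b/(4L)$ times the number of weak positions outside $S$. Summing over the $n/\kappa^2-s$ clusters outside $S$ proves the claim.
\end{poc}

Let $T$ be a set of deleted cells. Given an $i$-cluster, select $q^2$ classes at each of its positions. Call a cell of $\cH$ \emph{lost} if one of its copies in the cluster lies in $T$ or in a selected class. The cluster is \emph{good} if, for every selection, some $41$-solution of $\cH$ avoids the lost cells. Otherwise it is \emph{bad}.

\begin{claim}\label{claim:orders}
The bijections can be chosen so that, for every $T$ with $|T|\le\delta nb$, there is an index $i$ with at most $\lambda n/(4\kappa^2)$ bad $i$-clusters.
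\end{claim}

\begin{poc}
Choose all bijections independently and uniformly, and fix $T$. Call a position \emph{heavy} if it has more than $b/q^3$ cells in $T$. There are at most $\lambda n/(8\kappa^2)$ heavy positions.

Consider a cluster with no heavy position, and fix a selection. The lost cells form a union of $\kappa^2$ independent uniform subsets of $\cH$, of fixed sizes at most $3b/q^3$. View these subsets as initial segments of independent uniform orderings. In the same orderings, take initial segments whose lengths are independent $\mathrm{Bin}(b,p/\kappa^2)$ variables. Their union contains each cell independently with probability at most $p$. With probability at least $1/2$, independently of the orderings, all the binomial lengths exceed $3b/q^3$. Hence the selection fails with probability at most $2e^{-z}$. The cluster is therefore bad with probability at most $2q^{5q^2\kappa^2}e^{-z}\le e^{-z/2}$.

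These events are independent over all clusters of all indices. If the conclusion fails for $T$, then every index has more than $\lambda n/(8\kappa^2)$ bad clusters with no heavy position. Summing over $T$ and over sets of clusters, the probability of failure is at most
\[
2^{nb}\,2^{tn}\exp\Big(-\frac{\lambda ntz}{16\kappa^2}\Big)=o(1),
\]
since $z\to\infty$ and $tz/b\to\infty$.
\end{poc}

Fix such bijections. Given $T$, take $i$ as in Claim~\ref{claim:orders}. Take a plan that discards exactly $s$ of the $i$-clusters, including all bad ones, and forbids fewer than $q^2$ types at each remaining position. In each remaining cluster, select classes including those of the forbidden types, and take a $41$-solution of $\cH$ avoiding the lost cells.

Let $F$ consist of all copies of the cells in these solutions. Give them the inner labels from the solutions, and the slot vertices that Lemma~\ref{lem:agree} provides for this choice. Then $F$ has $(n-\kappa^2s)m$ cells and avoids $T$. The slots and the $i$-rules cause no conflict. The guards block no color of a cell in $F$, and the $i$-rules block at most $41$ colors of each.

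It remains to check the $j$-rules for $j\ne i$. A cell of $F$ at $(x,\ell)$ reports ``awake'' only if $c_i(x)=\ell$. A conflict from a $j$-rule would therefore give points $x,y$ on a $j$-line with $c_i(x)-c_i(y)\notin\{0,\pm1\}$, contrary to Lemma~\ref{lem:grid}. If a $j$-rule blocks color $\ell$ of a cell above $y$, then $\ell=c_i(x)$ for some $x$ on the $j$-line through $y$. Hence $\ell\in c_i(y)+\{0,\pm1\}$, and these three colors do not depend on $j$. So $F$ is a $44$-solution.
\end{proof}

\section{Proof of Theorem~\ref{thm:dense}}
We amplify a counterexample of bounded chromatic number by placing random copies of it on the lines of a generalized quadrangle. Dudek and R\"odl~\cite{DR2} used these geometries in a similar way, with complete multipartite graphs on the lines.

\begin{lemma}\label{lem:amplify}
For every integer $j\ge1$ and every $\delta>0$ there is $C$ with the following property. Let $B$ be a $j$-colorable graph with $h(B)\ge\delta|B|$, and let $0<\eps\le1$. Then there is a graph $G$ with $\alpha(G)=\alpha(B)$ and $|G|\le C\eps^{-9}|B|$ in which every set of at least $\eps|G|$ vertices contains an independent set of size $\alpha(B)$.
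\end{lemma}

\begin{proof}
Let $s=\lceil25/(\delta\eps^2)\rceil$. Let $q$ be a prime between $C_1\eps^{-3}$ and $2C_1\eps^{-3}$, where $C_1$ is large in terms of $j$ and $\delta$. Take a generalized quadrangle of order $(q,q)$; see~\cite{PT}. It has $N=(q+1)(q^2+1)$ points and $N$ lines. Each line has $q+1$ points, and each point lies on $q+1$ lines. Two points lie on at most one line, and any set of pairwise collinear points lies on a line.

\begin{claim}\label{claim:incidence}
The point--line incidences can be colored with $j$ colors so that the following holds. For every set $Q$ of at least $\eps N/2$ points, at least $\eps N/8$ lines contain at least $s$ points of $Q$ in each color.
\end{claim}

\begin{poc}
Color the incidences independently and uniformly, and fix $Q$. By double counting, at least $\eps N/4$ lines contain at least $\eps q/4$ points of $Q$. By Chernoff's inequality, each of these lines has fewer than $s$ points of $Q$ in some color with probability at most $je^{-\eps q/(32j)}\le8^{-8/\eps}$. These events are independent. Summing over $Q$ and over sets of lines, the probability of failure is at most $2^N2^N8^{-N}<1$.
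\end{poc}

Let $V_1,\dots,V_j$ be the color classes of $B$, and let $m=\max_c|V_c|\le\alpha(B)$. Replace each point $x$ by an independent set $W_x$ of size $m$. For each incidence between a point $x$ and a line, say of color $c$, choose independently a uniformly random injection $V_c\to W_x$. The image of $v$ \emph{represents} $v$ on this line. Two vertices in distinct sets $W_x$ and $W_y$ are nonadjacent if $x$ and $y$ lie on a common line and, on that line, the two vertices represent distinct nonadjacent vertices of $B$. Otherwise they are adjacent. This defines $G$, and $|G|=Nm=O(\eps^{-9}|B|)$.

An independent set inside one $W_x$ has size at most $m\le\alpha(B)$. An independent set meeting several $W_x$ lies above a single line, where its vertices represent distinct, pairwise nonadjacent vertices of $B$. Hence $\alpha(G)\le\alpha(B)$.

Fix $U\subseteq V(G)$ with $|U|\ge\eps Nm$. The set $Q$ of points $x$ with $|U\cap W_x|\ge\eps m/2$ has size at least $\eps N/2$. Consider one of the lines given by Claim~\ref{claim:incidence}. If fewer than $\delta|B|$ vertices of $B$ lack a representative in $U$ on this line, then some maximum independent set of $B$ is fully represented in $U$. Taking one representative of each of its vertices gives an independent subset of $U$ of size $\alpha(B)$.

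For a fixed $T\subseteq V(B)$, the probability that no vertex of $T$ is represented in $U$ on this line is at most $(1-\eps/2)^{s|T|}$. So the line fails with probability at most $(2e^{-\eps\delta s/2})^{|B|}$, independently of the other lines. The probability that some $U$ contains no independent set of size $\alpha(B)$ is therefore at most
\[
2^{Nm}\big(2e^{-\eps\delta s/2}\big)^{|B|\eps N/8}\le2^{N|B|}4^{-N|B|}<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
By Lemma~\ref{lem:amplify}, it suffices to find, for every $k$, a graph $B$ with
\[
\alpha(B)=k,\qquad|B|=O(k),\qquad\chi(B)=O(1),\qquad h(B)=\Omega(k),
\]
where all implied constants are absolute. For bounded $k$, the edgeless graph on $k$ vertices will do.

Now let $k$ be large. Apply Theorem~\ref{thm:tight} with $\Gamma=K_{h_*}$, $\theta=1/(h_*+1)$ and $\kappa\in\{h_*+1,h_*+2\}$, and take the product of the resulting graph with $K_\kappa$. By Lemma~\ref{lem:product}, for every large $M$ this gives a $\kappa$-colorable graph with independence number $\kappa^3M$, with $O(M)$ vertices, and with no hitting set smaller than a constant multiple of $M$. Since $h_*+1$ and $h_*+2$ are coprime, we can write
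\[
k=(h_*+1)^3M+(h_*+2)^3M'
\]
with both summands equal to $k/2+O(1)$. Let $B$ be the disjoint union of the two corresponding graphs. Under disjoint unions $\alpha$ adds and $h$ takes the minimum, so $B$ is as required.
\end{proof}

\section{Some remarks}
\subsection{More on the proof}
The colors of a cell are essential. Suppose that blocking always removed a whole cell. Then one could add many isolated vertices to the graph in each cell, to be blocked together with it, and Hajnal's lemma would eventually give a hitting set of size one. With colors, a cell survives when a few of them are blocked. This is what makes the unwanted rules harmless, both in the first step of Claim~\ref{claim:induction} and in the passage to arbitrary deletions.

We have not tried to optimize the constants. It would be interesting to determine the order of $\limsup_{k\to\infty}F(r,k,k+1)/k$ as a function of $r$. It lies between $r$ and $O(r^9)$.

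\subsection{Excluding a bipartite graph}
After Theorem~\ref{thm:odd}, Conjecture~\ref{conj:BET} can hold for induced $H$-free graphs only if $H$ is bipartite, and by~\cite{CX} it does hold when $H$ is complete bipartite. We do not settle the remaining bipartite cases. In particular, the conjecture of Cheng and Xu~\cite{CX} on induced $C_{2k}$-free graphs with $k\ge3$ is not decided here, nor is the case of bounded VC-dimension raised in~\cite{CHRX}. Our construction gives no control over induced bipartite subgraphs, because the guard lists and the bijections are random.

\end{document}
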